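\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kos}{\mathcal K^\bullet}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\title[One-forms without zeros on fourfolds]{Holomorphic one-forms without zeros on spin fourfolds and on minimal fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective fourfold which is spin or has nef canonical class.
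We prove that $X$ carries a nowhere vanishing holomorphic one-form if and only if the underlying $8$-manifold fibres over the circle and is an oriented boundary, and we describe all such fourfolds.
The boundary condition is automatic in Kodaira dimension at most two.
This proves Kotschick's conjecture for spin fourfolds and minimal fourfolds in that range; four is the only dimension in which the conjecture is open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kotschick's conjecture in dimension four}
Kotschick \cite{Ko} asked whether the following two properties of a smooth complex projective variety $X$ are equivalent:
\begin{enumerate}
\item[(A)] some holomorphic one-form on $X$ vanishes nowhere;
\item[(B)] the differentiable manifold $X$ fibres over the circle.
\end{enumerate}
Tischler's theorem \cite{Ti} gives (A) $\Rightarrow$ (B).
The converse was proven for surfaces by Schreieder \cite{Sch} and for threefolds by Hao and Schreieder \cite{HS}; see \cite{Pi} for K\"ahler threefolds.
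It fails in general \cite{SW}, and in fact in every dimension $\geq 5$, by an example of Corr\^ea, Koll\'ar, Schreieder and Wang \cite[Theorem 25]{CKSW}.
That example is uniruled, and its authors ask whether (A) and (B) are equivalent when $K_X$ is nef.

This paper concerns the remaining dimension.
We obtain a topological characterization of (A) for two classes of fourfolds: those which are minimal, and those which are spin, that is, whose canonical class is divisible by two.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex projective fourfold which is spin or minimal.
Then $X$ has a holomorphic one-form without zeros if and only if the underlying $8$-manifold fibres over the circle and bounds a compact oriented manifold.
\end{theorem}

Every closed oriented $6$-manifold is a boundary, so the same characterization in dimension three is the theorem of Hao and Schreieder.
In small Kodaira dimension we can remove the boundary condition.

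\begin{theorem}\label{thm:kappa2}
Let $X$ be a smooth complex projective fourfold which is spin or minimal.
If $\kappa(X)\in\{-\infty,0,1,2\}$, then (A) $\Leftrightarrow$ (B).
\end{theorem}

Since being spin is itself a topological condition, we get the following.

\begin{corollary}\label{cor:homeo}
Let $X$ and $X'$ be homeomorphic smooth complex projective fourfolds.
Assume that $X$ is spin, or that both are minimal.
Then $X$ has a holomorphic one-form without zeros if and only if $X'$ has one.
\end{corollary}

\subsection{Classifying fourfolds which fibre over the circle}
A class $u\in H^1(X,\Z)$ defines a map $X\to S^1$ up to homotopy, and we write $X_u\to X$ for the pullback of $\R\to S^1$.
We will only use the following homotopy invariant consequence of (B):
\begin{enumerate}
\item[(H)] there is a nonzero class $u\in H^1(X,\Z)$ such that $H_\ast(X'_u,k)$ is finite-dimensional for every finite \'etale cover $X'\to X$ and every field $k$.
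\end{enumerate}
Whenever (H) is assumed, we fix such a class and write $u=\omega+\overline\omega$ with $\omega\in H^0(X,\Omega^1_X)$.
The results above are deduced from the following theorem.

\begin{theorem}\label{thm:classification}
Let $X$ be a smooth complex projective fourfold which is spin or minimal and which satisfies (H).
Then the Pontryagin number $p_1^2(X)$ is non-positive, and the following are equivalent:
\begin{enumerate}[(1)]
\item $\omega$ has no zeros;
\item $X$ satisfies (A);
\item $p_1^2(X)=0$;
\item $X$ arises from a smooth projective fourfold $X^{\min}$ by successively blowing up elliptic curves on which $\omega$ is nonzero, and $X^{\min}$ is one of the following:
\begin{enumerate}[(i)]
\item a minimal fourfold with a finite \'etale cover $A\times Y$, where $A$ is an abelian variety of positive dimension;
\item a $\CP^1$-bundle over a smooth threefold on which $\omega$ has no zeros;
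\item a quadric bundle over a smooth surface on which $\omega$ has no zeros, whose singular fibres are irreducible and lie over a disjoint union of elliptic curves on which $\omega$ is nonzero;
\item a smooth family of Fano threefolds over an elliptic curve.
\end{enumerate}
\end{enumerate}
If $\kappa(X)\leq 2$, then these conditions hold.
\end{theorem}

Much is known about the structure of varieties which are assumed to satisfy (A); see \cite{PS,Ch,Ch4,HWZ}.
The point of Theorem \ref{thm:classification} is that such a structure already follows from topological assumptions.

\subsection{Around a question of Corr\^ea and Koll\'ar}
Corr\^ea and Koll\'ar \cite[Remark 5]{CK} expect that a variety can be homeomorphic to a product with a circle only if it has an abelian factor.
We confirm this for minimal fourfolds, up to finite covers.

\begin{corollary}\label{cor:CK}
Let $X$ be a smooth complex projective fourfold with $K_X$ nef.
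Some finite cover of $X$ is homeomorphic to $N\times S^1$ for a closed manifold $N$ if and only if some finite \'etale cover of $X$ is isomorphic to $A\times Y$ for an abelian variety $A$ of positive dimension.
\end{corollary}

\subsection{Why coefficients mod $p$?}
Our strategy is the one of \cite{HS}: we run the minimal model program and then study the Iitaka fibration or the Mori fibre space.
The only topological input in \cite{HS} is the exactness of cup product with $\omega$ on the complex cohomology of all finite \'etale covers.
In higher dimensions, this condition does not even imply (B); see \cite{SW,CKSW2}.

We therefore also use cohomology with coefficients in $\F_p$, for all primes $p$.
Its advantage is that acyclicity mod $p$ passes to Galois covers of $p$-power degree, even if these exist only near the zeros of $\omega$.
Consequently, the Koszul complex of $\omega$ stays acyclic after twisting with a line bundle which is locally $p$-power torsion (Proposition \ref{prop:twist}).
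The argument of Popa and Schnell \cite{PS} then limits the positivity of such line bundles (Proposition \ref{prop:PS}).
In Section \ref{sec:kappa2}, this lets us control the multiple fibres of the Iitaka fibration one prime at a time, without removing them by an \'etale cover.

\subsection{A remark on the remaining cases}
We do not settle Kotschick's conjecture for all fourfolds.
By Theorem \ref{thm:classification}, a counterexample which is spin or minimal has $\kappa(X)\geq 3$ and $p_1^2(X)<0$, and we do not know whether such a fourfold exists.
Fourfolds which are neither spin nor minimal are not treated here; their minimal model program may leave the category of smooth varieties.

\subsection*{Conventions and notation}
All varieties are defined over $\C$, and finite \'etale covers are connected.
A smooth projective variety is minimal if its canonical class is nef.
We denote the pullbacks of $u$ and $\omega$ to covers, and the classes they induce on the targets of contractions, by the same letters.
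The zero scheme of $\omega$ is $Z(\omega)$, the topological Euler characteristic is $e$, and $\phi$ denotes vanishing cycles.

\section{Preliminaries}

\subsection{Exactness of cup product with $\omega$}
Following \cite{HS}, we say that a holomorphic one-form $\omega$ on $X$ satisfies (C) if the complex $(H^\ast(X',\C),\wedge\omega)$ is exact for all finite \'etale covers $X'\to X$.
The next lemma is a version of \cite[Theorem 1.2]{Sch}.

\begin{lemma}\label{lem:HC}
If $X$ satisfies (H), then $\omega$ satisfies (C).
\end{lemma}

\begin{proof}
Since (H) passes to finite \'etale covers, it suffices to consider $X$ itself.
The $\C[t^{\pm1}]$-module $H_\ast(X_u,\C)$ is torsion, so the local system $\exp(su)$ has no cohomology for small $s\neq0$.
Let $R\subset H^1(X,\C)$ be the cone of classes for which cup product is not exact.
It is a finite union of sub-Hodge structures, and the exponential map identifies it near the origin with the locus of rank one local systems with nonzero cohomology; see \cite[Section 2]{CKSW2}.
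Hence $u\notin R$.
A sub-Hodge structure which contains $\omega$ also contains $u=\omega+\overline\omega$, so $\omega\notin R$.
\end{proof}

\begin{theorem}[\cite{Sch,HS}]\label{thm:known}
Let $X$ be a smooth projective variety with a one-form $\omega$ which satisfies (C).
\begin{enumerate}[(1)]
\item If $\dim X\leq3$, then $\omega$ has no zeros.
\item If $Z$ is a connected component of $Z(\omega)$ of dimension $d$, then $H^d(Z,K_X|_Z)=0$.
In particular, $d>0$.
\item If a prime divisor $D\subset X$ is mapped to a point of $\Alb(X)$, then $\Alb(X)$ is an elliptic curve and $D$ is numerically a positive multiple of a fibre of the Albanese map.
\end{enumerate}
\end{theorem}

These are Theorem 1.4, Theorem 2.2(1) and Lemma 2.3 in \cite{HS}; for $\dim X<3$, apply the first of them to the product of $X$ with a projective space.

\begin{lemma}\label{lem:descent}
Let $g:X\to Y$ be a surjective morphism with connected fibres from a smooth projective variety to a projective variety with quotient singularities.
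If $\omega$ satisfies (C) and is pulled back from $Y$, then $(H^\ast(Y',\C),\wedge\omega)$ is exact for all finite \'etale covers $Y'\to Y$.
\end{lemma}

\begin{proof}
After base change we may assume $Y'=Y$.
Let $\ell$ be an ample class on $X$ and let $r=\dim X-\dim Y$.
Up to a positive factor, $x\mapsto g_\ast(\ell^r\cup x)$ is a left inverse of $g^\ast$, and it commutes with cup product by $\omega$.
\end{proof}

\subsection{The Koszul complex}
If $\dim X=n$, we write
$$
\Kos_X=\bigl[\OO_X\stackrel{\wedge\omega}\longrightarrow\Omega^1_X\stackrel{\wedge\omega}\longrightarrow\dots\stackrel{\wedge\omega}\longrightarrow\Omega^n_X\bigr],
$$
placed in degrees $0,\dots,n$.
This complex is exact outside $Z(\omega)$, and its top cohomology sheaf is $K_X|_{Z(\omega)}$.
The spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=H^q(X,\Omega^p_X)\Longrightarrow\HH^{p+q}(X,\Kos_X)
\end{equation}
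has $d_1=\wedge\omega$ and degenerates at $E_2$, by the $\partial\overline\partial$-lemma \cite[Proposition 3.7]{GL}.

\begin{lemma}\label{lem:local-sections}
Assume that $\omega$ satisfies (C), and let $Z$ be a connected component of $Z(\omega)$.
Then $\HH^\ast(U,\Kos_X)=0$ for every analytic open set $U$ with $U\cap Z(\omega)=Z$, and every section of $K_X$ on $U$ vanishes along $Z$.
\end{lemma}

\begin{proof}
The cohomology sheaves of $\Kos_X$ are supported on $Z(\omega)$.
Hence $\HH^\ast(U,\Kos_X)$ is a direct summand of $\HH^\ast(X,\Kos_X)$, which is zero by (\ref{eq:ss}).
The restriction map $H^0(U,K_X)\to H^0(Z,K_X|_Z)$ factors through $\HH^n(U,\Kos_X)$.
\end{proof}

\subsection{Vanishing cycles}
Statements of the following type are well known; see \cite{LMW,DHL,SY,CKSW2}.

\begin{lemma}\label{lem:homology-bundle}
Assume that $X$ satisfies (H).
Let $f:X\to B$ be a morphism with connected fibres onto an elliptic curve, with $u\in f^\ast H^1(B,\Q)$.
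Then $\phi_b(Rf_\ast\Z)=0$ and $\phi_b(Rf_\ast\F_p)=0$ for all $b\in B$ and all primes $p$.
In particular, the specialization maps $H_\ast(X_t,\Z)\to H_\ast(X_b,\Z)$ are isomorphisms for $t$ near $b$, and all fibres of $f$ are integral.
\end{lemma}

\begin{proof}
Let $v\in H^1(B,\Z)$ pull back to a nonzero multiple of $u$.
Let $\mathcal L$ be the rank one local system on $B$ over the field $\F_p(\lambda)$ with monodromy $\lambda^v$.
By (H), $H^\ast(X,f^\ast\mathcal L)=0$.

For any perverse $\F_p$-sheaf $P$ on $B$ we have $\HH^i(B,P\otimes\mathcal L)=0$ for $i\neq0$.
It suffices to check this when $P$ is the intermediate extension of a local system $M$.
The groups in degrees $\mp1$ are then the invariants and the coinvariants of $M\otimes\mathcal L$.
They vanish because $M$ has finite monodromy and $\lambda$ is not a root of unity.

Now let $P$ be a perverse cohomology sheaf of $Rf_\ast\F_p$.
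The perverse Leray spectral sequence degenerates by the above, so $\HH^0(B,P\otimes\mathcal L)=0$ as well.
Since $e(B)=0$, we get
$$
0=\chi(B,P\otimes\mathcal L)=\sum_{b\in B}\dim\phi_b(P).
$$
Thus $\phi_b(Rf_\ast\F_p)=0$ for all $b$ and $p$, and this implies $\phi_b(Rf_\ast\Z)=0$.
Finally, the top homology of $X_b$ is freely generated by its components, and $[X_t]$ specializes to their sum with multiplicities.
So $X_b$ has a single component, of multiplicity one.
\end{proof}

\subsection{Characteristic numbers}

\begin{lemma}\label{lem:chern}
Let $X$ be a smooth projective fourfold with a one-form which satisfies (C).
Then $c_4=c_1c_3=0$ and
$$
p_1^2=7p_2=896\,\hat A(X)=\frac73\,(c_1^4-4c_1^2c_2).
$$
If $X$ is minimal, then $p_1^2\leq-\frac73c_1^2c_2\leq-\frac79c_1^4\leq0$.
\end{lemma}

\begin{proof}
By (C), $\chi(\Omega^p_X)=0$ for all $p$, and so $c_4=0$.
The Riemann--Roch formulas
\begin{align*}
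12\chi(\Omega^1_X)&=48\chi(\OO_X)-c_1c_3-2c_4,\\
720\chi(\OO_X)&=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4
\end{align*}
give $c_1c_3=0$ and $3c_2^2=c_1^4-4c_1^2c_2$.
Hence $p_1^2=(c_1^2-2c_2)^2=7c_2^2$ and $p_2=c_2^2-2c_1c_3+2c_4=c_2^2$.
Moreover, $5760\hat A=7p_1^2-4p_2$.
If $K_X$ is nef, then $3c_1^2c_2\geq c_1^4\geq0$ by Miyaoka's inequality \cite{Mi}, which gives the last claim.
\end{proof}

\section{Reduction to minimal fourfolds or Mori fibre spaces}

On a spin variety, every extremal ray has length at least two.
The following is the case $n=4$, $r=2$ of the results of Andreatta and Wi\'sniewski on contractions supported by $K_X+rH$.

\begin{theorem}[{\cite[Section 4]{AW}}]\label{thm:AW}
Let $\sigma:X\to Y$ be the contraction of a $K_X$-negative extremal ray of a smooth projective fourfold with $-K_X=2H$.
Assume that all fibres have dimension at most two.
Then $Y$ is smooth and one of the following holds:
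\begin{enumerate}[(1)]
\item $\sigma$ is the blow-up of a smooth curve;
\item $\dim Y=3$, the two-dimensional fibres are isomorphic to $\CP^2$, and $\sigma$ is a $\CP^1$-bundle away from them;
\item $\dim Y=2$ and $X$ is a family of quadric surfaces in a $\CP^3$-bundle over $Y$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:MMP}
Let $X$ be a smooth projective spin fourfold which satisfies (H).
Then $X$ arises from a smooth projective spin fourfold $X^{\min}$ by successively blowing up elliptic curves on which $\omega$ is nonzero.
Here $X^{\min}$ satisfies (H), it is minimal or a Mori fibre space, and $p_1^2(X)=p_1^2(X^{\min})$.
If $\omega$ has no zeros on $X^{\min}$, then it has none on $X$.
\end{proposition}

\begin{proof}
By induction on the Picard number, it suffices to consider a single birational extremal contraction $\sigma:X\to Y$.
Let $E$ be a component of its exceptional locus and let $F\subset E$ be a component of a general nontrivial fibre.
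Wi\'sniewski's inequality \cite[Theorem 1.1]{Wi} gives $\dim E+\dim F\geq5$.
So $E$ is a divisor and $\dim\sigma(E)\leq1$.
The Albanese map factors through $\sigma$ and $E$ is not nef, so $\sigma(E)$ is not a point by Theorem \ref{thm:known}(3).
By Theorem \ref{thm:AW}, $Y$ is smooth and $\sigma$ is the blow-up of a smooth curve $C$.

Since $K_X=\sigma^\ast K_Y+2E$, we have $K_Y=2L$ for some line bundle $L$, and
$$
\hat A(X)=\chi(X,\sigma^\ast L+E)=\chi(Y,L)=\hat A(Y).
$$
The blow-up formula, applied to the covers $X'_u$, shows that $Y$ satisfies (H) and that $H_\ast(C_u,\Q)$ is finite-dimensional.
The latter forces $u|_C\neq0$ and $e(C)=0$.
So $C$ is elliptic and $\omega|_C$ has no zeros, which implies that $\omega$ has no zeros along $E$.
Finally, $p_1^2(X)=p_1^2(Y)$ by Lemma \ref{lem:chern}.
\end{proof}

\section{Twisted Koszul complexes}

In this section, $X$ is a smooth projective variety of arbitrary dimension $n$, $f:X\to B$ is a morphism onto an elliptic curve, and $\omega$ is the pullback of a nonzero one-form on $B$.

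\begin{proposition}\label{prop:twist}
Let $p$ be a prime with $\phi_b(Rf_\ast\F_p)=0$ for all $b\in B$.
Assume that $f$ factors through a morphism $g:X\to T$ to a smooth projective variety such that $g(Z(\omega))$ is finite.
Let $N$ be a line bundle on $X$ such that $N^{\otimes p^k}$ is pulled back from $T$ for some $k\geq0$.
Then $Rg_\ast(\Kos_X\otimes N^{-1})=0$.
\end{proposition}

\begin{proof}
The claim is clear outside $g(Z(\omega))$, so let $x$ be a point of this set.
Choose a Zariski open neighbourhood $U$ of $x$ which contains no other such point, and such that $N^{\otimes p^k}$ is trivial on $g^{-1}(U)$.
A trivialization defines a possibly disconnected $\Z/p^k$-torsor $\rho:V\to g^{-1}(U)$, and $N^{-1}$ is a direct summand of $\rho_\ast\OO_V$.
Put $h=g\circ\rho$.
It suffices to show that $Rh_\ast\Kos_V=0$.

Let $t$ be a local coordinate on $B$, centred at the image $b$ of $x$, with $\omega=dt$.
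We also view $t$ as a function on $T$ near the fibre over $b$.
The complex $\phi_t(Rg_\ast\F_p)$ has finite support, and its hypercohomology is $\phi_b(Rf_\ast\F_p)=0$.
Hence it vanishes.
The local system $\rho_\ast\F_p$ is an iterated extension of constant sheaves, because its monodromy is a $p$-group.
It follows that $\phi_t(Rh_\ast\F_p)_x=0$.
The cohomology groups of $\phi_t(Rh_\ast\Z)_x$ are finitely generated, so they are finite, and we conclude that
\begin{equation}\label{eq:phi}
\phi_t(Rh_\ast\C)_x=0.
\end{equation}

Let $\Lambda\subset T^\ast U$ be the singular support of $Rh_\ast\C$ and let $\Gamma\subset T^\ast U$ be the graph of $\omega$.
Every covector in $\Lambda$ pulls back to zero at some point of $V$, so $\Gamma$ and $\Lambda$ can meet only over $x$.
Let $P$ be a perverse cohomology sheaf of $Rh_\ast\C$.
By the local index formula, $\dim\phi_t(P)_x$ is the intersection multiplicity over $x$ of $\Gamma$ with the characteristic cycle of $P$; see \cite{Gi} or \cite[Chapter IX]{KS}.
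This cycle is effective, so (\ref{eq:phi}) implies $\Gamma\cap\Lambda=\emptyset$.

Consider on $V\times_UT^\ast U$ the Koszul complex of the tautological section of the pullback of $\Omega^1_V$, and let $\mathcal G$ be its derived direct image on $T^\ast U$.
The morphism $h$ is projective.
By Laumon's formula and Saito's strictness theorem, the cohomology sheaves of $\mathcal G$ are the associated graded sheaves of the Hodge modules which underlie the perverse cohomology sheaves of $Rh_\ast\C$; see \cite[Section 2]{PS13}.
Thus $\mathcal G$ is supported on $\Lambda$.
By base change, its derived restriction to $\Gamma\cong U$ is $Rh_\ast\Kos_V$, which therefore vanishes.
\end{proof}

The next proposition adapts the covering argument of Viehweg--Zuo and Popa--Schnell \cite{PS} to one-forms which may have zeros.

\begin{proposition}\label{prop:PS}
Let $N$ be a line bundle on $X$ such that some positive power of $N$ has a nonzero section.
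Assume that $H^0(X,K_X\otimes N^{-1}\otimes f^\ast\beta)\neq0$ for all $\beta\in\Pic^0(B)$.
Then
$$
\HH^n(X,\Kos_X\otimes N^{-1}\otimes f^\ast\beta)\neq0
$$
for all but finitely many torsion points $\beta\in\Pic^0(B)$.
\end{proposition}

\begin{proof}
Taking a root of a section and resolving singularities, we find a generically finite surjection $\mu:Y\to X$ from a smooth projective variety and a nonzero section $\tau$ of $\mu^\ast N$.
Pullback of forms followed by multiplication with $\tau$ is a morphism of complexes $\Kos_X\otimes N^{-1}\to\mu_\ast\Kos_Y$.
Put $h=f\circ\mu$, and let $B^\circ\subset B$ be the set of regular values of $h$.

Let $\beta$ be a torsion point for which the group in question vanishes, and let $s$ be a nonzero section of $K_X\otimes N^{-1}\otimes f^\ast\beta$.
Then $s'=\tau\cdot\mu^\ast s$ is a nonzero section of $K_Y\otimes h^\ast\beta$ whose class in $\HH^n(Y,\Kos_Y\otimes h^\ast\beta)$ is zero.
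The twist of (\ref{eq:ss}) by $h^\ast\beta$ degenerates at $E_2$, because it is a direct summand of the spectral sequence of a finite \'etale cover of $Y$.
Hence
$$
s'=\omega\wedge\eta\qquad\text{for some }\eta\in H^0(Y,\Omega_Y^{n-1}\otimes h^\ast\beta).
$$
The form $\eta$ is closed for the unitary flat connection.
As $s'\neq0$, it restricts to a nonzero holomorphic form of top degree on a general fibre of $h$.
So $\eta$ defines a nonzero flat section of $R^{n-1}h_\ast\C\otimes\C_\beta$ over $B^\circ$, where $\C_\beta$ is the unitary local system of $\beta$.
That is, $\C_\beta^{-1}|_{B^\circ}$ is a composition factor of $R^{n-1}h_\ast\C|_{B^\circ}$.
This leaves finitely many possibilities for $\beta$.
\end{proof}

\section{1-forms on minimal fourfolds}

For minimal fourfolds, everything will follow from the next result.

\begin{theorem}\label{thm:minimal}
Let $X$ be a smooth projective minimal fourfold which satisfies (H).
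Assume that $\kappa(X)\leq2$ or that $c_1^2c_2(X)=0$.
Then some finite \'etale cover of $X$ is a product $A\times Y$, where $A$ is an abelian variety of positive dimension.
\end{theorem}

\begin{corollary}\label{cor:minimal}
In the situation of Theorem \ref{thm:minimal}, $\omega$ has no zeros.
\end{corollary}

\begin{proof}
This is clear if $\omega$ is nonzero on the factor $A$.
Otherwise $\omega$ is pulled back from $Y$, and we apply Lemma \ref{lem:descent} and Theorem \ref{thm:known}(1).
\end{proof}

\subsection{Splitting off an abelian variety}
The following criterion is essentially contained in \cite{HWZ} and \cite{Ch}.
We include a proof of the version that we need.

\begin{proposition}\label{prop:split}
Let $X$ be a smooth projective variety with $K_X$ semiample and with Iitaka fibration $g:X\to T$.
Assume that the Albanese map $a$ of $X$ does not contract the general fibre of $g$ to a point.
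Then some finite \'etale cover of $X$ is a product $A\times Y$, where $A$ is an abelian variety of positive dimension.
\end{proposition}

\begin{proof}
The generic fibre $X_\eta$ is a smooth projective variety over $k=\C(T)$ with torsion canonical class.
Hence $\Aut^0(X_\eta)$ is an abelian variety which acts transitively on the Albanese torsor of $X_\eta$; see \cite[Theorem 8.3]{Ka85}.
The homomorphism $\Aut^0(X_\eta)\to\Alb(X)_k$ induced by $a$ is therefore nonzero.
By rigidity, its image is $A_k$ for an abelian subvariety $A\subset\Alb(X)$.
By Poincar\'e reducibility, it has a section up to isogeny.
Thus $A$ acts on $g^{-1}(U)$ for some dense open subset $U\subset T$.

Composing $a$ with a suitable surjection $\Alb(X)\to A$, we get a morphism $X\to A$ which is equivariant on $g^{-1}(U)$ with respect to an isogeny $A\to A$.
Let $X'$ be a component of the base change of $X$ along this isogeny.
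Then $X'$ is birational over $A$ to a product $A\times\widetilde Y$, with $\widetilde Y$ smooth and projective.
As $K_{X'}$ is nef, the map $X'\dashrightarrow A\times\widetilde Y$ contracts no divisor.
So the vector fields along $A$ are regular in codimension one on $X'$, and hence regular.
They integrate to an action of $A$ on $X'$ which lifts the translations of $A$.
Therefore $X'\cong A\times Y$.
\end{proof}

\subsection{Setup for the proof of Theorem \ref{thm:minimal}}\label{subsec:setup}
Let $X$ be as in Theorem \ref{thm:minimal}.
Since $X$ is an irregular fourfold, $K_X$ is semiample by \cite[Corollary 3.5]{Fu}.
Let $g:X\to T$ be the Iitaka fibration, so that $K_X\sim_\Q g^\ast H$ for an ample $\Q$-divisor $H$.
By \cite[Theorem 0.2]{Am05}, $T$ is klt for a suitable boundary.
In particular, it has rational singularities, and quotient singularities if $\dim T=2$.

We suppose that the conclusion of Theorem \ref{thm:minimal} fails, and we will derive a contradiction.
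Rational maps from $T$ to abelian varieties are morphisms.
So Proposition \ref{prop:split} gives the following:
\begin{enumerate}
\item[$(\ast)$] on every finite \'etale cover of $X$, the Albanese map factors through the Iitaka fibration.
\end{enumerate}
All assumptions pass to finite \'etale covers, so we may replace $X$ by such a cover at any time.
We record two consequences of $(\ast)$.

\begin{lemma}\label{lem:star}
The form $\omega$ has a zero.
If $\kappa(X)\geq2$, then $g$ maps no divisor to a point.
\end{lemma}

\begin{proof}
Let $a$ be the Albanese map and let $L$ be an ample line bundle on $\Alb(X)$.
By $(\ast)$, $mK_X-a^\ast L$ is effective for some $m>0$.
So every holomorphic one-form on $X$ has a zero by \cite[Theorem 2.1]{PS}.

If $g$ maps a prime divisor $D$ to a point, then so does $a$.
By Theorem \ref{thm:known}(3), $D$ is numerically a positive multiple of a fibre $F$ of $a$.
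Then $K_X\cdot F\cdot\ell^2=0$ for an ample class $\ell$.
Hence $g$ contracts all fibres of $a$ to points, and $\dim T\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimal} for $\kappa(X)=0,1,4$}
If $\kappa(X)=0$, then $(\ast)$ contradicts $b_1(X)>0$.
If $\kappa(X)=4$, then $c_1^2c_2>0$ by Lemma \ref{lem:chern}, so this case does not occur.

Let $\kappa(X)=1$.
By $(\ast)$, all holomorphic one-forms on $X$ come from the curve $T$.
They are annihilated by $\wedge\omega$, so $T$ is elliptic by (C).
Choose $m>0$ such that $mH$ is Cartier and $mK_X\sim g^\ast(mH)$.
After base change by an isogeny of $T$, we have $mH\sim mL$ for a line bundle $L$.
Then $K_X-g^\ast L$ is torsion, and it becomes trivial on a finite \'etale cover $X'$.
Each connected component of the zero set of $\omega$ on $X'$ lies in a fibre of $X'\to T$, and $K_{X'}$ is trivial near that fibre.
By Lemma \ref{lem:local-sections}, $\omega$ has no zeros.
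This contradicts Lemma \ref{lem:star}.

\section{Proof of Theorem \ref{thm:minimal} for $\kappa(X)=2$}\label{sec:kappa2}

We keep the setup of Section \ref{subsec:setup}, with $T$ a surface.
In both cases below, $T$ will turn out to be smooth.
The canonical bundle formula \cite{Am04} then reads
\begin{equation}\label{eq:cbf}
H\sim_\Q K_T+\Delta+M,\qquad\Delta=\sum_C(1-t_C)\,C.
\end{equation}
Here $t_C\in(0,1]$ is the log canonical threshold of $g^\ast C$ over the generic point of the curve $C$.
The divisor $M$ is the pushforward of a nef divisor on a birational model of the surface $T$, so it is nef.

\subsection{Some \'etale cover has two-dimensional Albanese image}
We replace $X$ by such a cover, so that $T\to\Alb(X)$ is generically finite onto its image.
This map is in fact finite: the preimage in $X$ of a contracted curve would contain a divisor, contrary to Theorem \ref{thm:known}(3).
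By Lemma \ref{lem:descent}, $\chi(\OO_T)=0$.
The minimal model $T^{\min}$ of $T$ thus has $\kappa\geq0$ and $c_1^2=c_2=0$.
By the classification of surfaces, it has a finite \'etale cover which is an abelian surface or the product of an elliptic curve with a curve of genus $\geq2$.
In particular, $T^{\min}$ contains no curve of negative self-intersection, so it is finite over its image in $\Alb(X)$ as well.
It follows that $T=T^{\min}$.

After base change, we may assume that $T$ is an abelian surface or a product as above.
By Lemma \ref{lem:descent} and Theorem \ref{thm:known}(1), $\omega$ has no zeros on $T$.
For any $m$, the group $H^2(T,\Z/m)$ is generated by products of classes of degree one, so it is killed by a finite \'etale cover of $T$.
Arguing as for $\kappa(X)=1$, we find after base change a finite \'etale cover $X'\to X$ with $K_{X'}=h^\ast L$.
Here $h:X'\to T$ is the natural map and $L\equiv H$ is a line bundle.

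Let $Z$ be a connected component of the zero set of $\omega$ on $X'$, which is non-empty by Lemma \ref{lem:star}.
By Lemma \ref{lem:local-sections}, every section of $L$ near $h(Z)$ vanishes on $h(Z)$.
In particular, $h(Z)$ is not a point.
As local primitives of $\omega$ are locally constant on $h(Z)$, this set is a smooth compact leaf $C$ of the foliation defined by $\omega$.
Near $C$, the form $\omega$ has a single-valued primitive.
This gives a proper submersion $t:U\to\mathbb D$ from a neighbourhood of $C$ to a disc, with central fibre $C$.

The curve $C$ is nef and has genus $\gamma\geq1$.
We have $L\cdot C>0$, and $L\cdot C\geq K_T\cdot C=2\gamma-2$ by (\ref{eq:cbf}).
So $L$ has positive Euler characteristic on the fibres of $t$, and $t_\ast L\neq0$.
Dividing a nonzero section by a suitable power of $t$, we get a section of $L$ near $C$ which does not vanish identically on $C$.
This is a contradiction.

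\subsection{All \'etale covers have one-dimensional Albanese image}
In this case, $\wedge\omega$ annihilates all holomorphic one-forms on any finite \'etale cover $X'$ of $X$.
Hence $b_1(X')=2$ by (C).
The Albanese map $f:X\to B$ is then a morphism with connected fibres onto an elliptic curve, and Lemma \ref{lem:homology-bundle} applies to it.
By $(\ast)$, we have $f=\pi\circ g$ for a morphism $\pi:T\to B$.

\medskip
\textbf{Step 1.}
The morphism $\pi$ is a $\CP^1$-bundle, and the smooth fibres $X_b$ of $f$ satisfy $h^0(K_{X_b})>0$.

\begin{proof}
By Lemma \ref{lem:homology-bundle}, $R^1f_\ast\Z$ is a local system on $B$.
Its monodromy is abelian, and hence finite by \cite[4.2.9]{De}.
After a base change which trivializes it, the global invariant cycle theorem gives $b_1(X')=2+b_1(X_b)$.
So $b_1(X_b)=0$, and the general fibre of $\pi$ is rational.
All fibres of $\pi$ are integral, because those of $f$ are.
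They have arithmetic genus zero, so they are all isomorphic to $\CP^1$.

The threefold $X_b$ is minimal, so $\chi(\OO_{X_b})=c_1c_2(X_b)/24\leq0$ by \cite{Mi}.
Since $h^1(\OO_{X_b})=0$, this implies $h^3(\OO_{X_b})>0$.
\end{proof}

\textbf{Step 2.}
There are $\alpha\in\Pic^0(B)$ and an effective $\Q$-divisor $D\equiv H$ on $T$ such that $g^\ast D$ is an integral divisor in $|K_X+f^\ast\alpha|$.
The support of $D$ contains no fibre of $\pi$, and $g(Z(\omega))$ is finite.

\begin{proof}
The vector bundle $f_\ast K_X$ is nonzero by Step 1 and nef by Fujita's theorem \cite{Fj}.
By Atiyah's classification of vector bundles on elliptic curves, it has a nonzero section after twisting by some $\alpha\in\Pic^0(B)$.
This gives an effective divisor in $|K_X+f^\ast\alpha|$.
A multiple of $K_X+f^\ast\alpha$ is pulled back from $T$ and $g_\ast\OO_X=\OO_T$.
So this divisor has the form $g^\ast D$, with $D\equiv H$.

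The set $Z(\omega)$ lies in finitely many fibres of $f$, and line bundles from $B$ are trivial near these fibres.
By Lemma \ref{lem:local-sections}, $\HH^\ast(X,\Kos_X\otimes f^\ast\beta)=0$ for all $\beta\in\Pic^0(B)$, and $Z(\omega)$ lies in the support of $g^\ast D$.
If this support contained a fibre $X_b$, then $K_X+f^\ast\alpha-X_b$ would be effective, and so $K_X+f^\ast\beta$ would be effective for all $\beta\in\Pic^0(B)$.
This contradicts Proposition \ref{prop:PS} for $N=\OO_X$.
Hence $D$ meets each fibre of $\pi$ in a finite set, and $g(Z(\omega))$ is finite.
\end{proof}

Let $F$ be a fibre of $\pi$.
The pseudo-effective cone of the ruled surface $T$ has two extremal rays.
One is spanned by $F$, and we denote the other by $\mathcal R$.
We call a $\Q$-divisor $D'$ on $T$ \emph{admissible} if $0\leq D'\leq D$, the divisor $g^\ast D'$ is integral, and $p^kD'$ is integral for some prime $p$ and some $k\geq0$.

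\medskip
\textbf{Step 3.}
The class of every admissible divisor $D'$ lies in $\mathcal R$.

\begin{proof}
Since $D'$ is effective and contains no fibre, it suffices to show that $D'$ is not big.
Suppose that it is.
After base change by an isogeny of $B$ of large degree, we may assume that $D'-F$ is big.
Put $N=\OO_X(g^\ast D'-g^\ast F)$.
Some positive power of $N$ has a nonzero section.
For any $\beta\in\Pic^0(B)$, the line bundle $K_X\otimes N^{-1}\otimes f^\ast\beta$ is the tensor product of $\OO_X(g^\ast(D-D'))$ with the pullback of a line bundle of degree one on $B$.
So it has a nonzero section, too.
By Proposition \ref{prop:PS},
$$
\HH^4(X,\Kos_X\otimes N^{-1}\otimes f^\ast\beta)\neq0
$$
for some $\beta$.
On the other hand, the $p^k$-th power of $N\otimes f^\ast\beta^{-1}$ is pulled back from $T$.
By Step 2 and Lemma \ref{lem:homology-bundle}, Proposition \ref{prop:twist} applies and shows that this group is zero.
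\end{proof}

\textbf{Step 4.}
The class of $D$ lies in $\mathcal R$.

\begin{proof}
Write $D=\sum d_CC$.
For a curve $C\subset T$, let $m_C$ be the greatest common divisor of the coefficients of $g^\ast C$.
By Lemma \ref{lem:star}, all components of $g^\ast C$ dominate $C$, and so $t_C\leq1/m_C$.
Since $g^\ast D$ is integral, $m_Cd_C\in\Z$.
The fractional part of $d_C$ therefore satisfies
\begin{equation}\label{eq:frac}
\{d_C\}\leq1-\frac1{m_C}\leq1-t_C<1.
\end{equation}
Hence $\Delta_0=\Delta-\{D\}$ is effective with coefficients less than one, and (\ref{eq:cbf}) gives
\begin{equation}\label{eq:floor}
\lfloor D\rfloor\equiv K_T+\Delta_0+M.
\end{equation}
The divisor $\lfloor D\rfloor$ is admissible, so its class lies in $\mathcal R$.

Suppose that $T$ contains a curve $S$ with $S^2<0$.
Then $S$ is a section of $\pi$ and spans $\mathcal R$, so $\lfloor D\rfloor\cdot S\leq0$.
Let $\delta<1$ be the coefficient of $S$ in $\Delta_0$.
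As $S$ is elliptic, $K_T\cdot S=-S^2$, and (\ref{eq:floor}) gives $\lfloor D\rfloor\cdot S\geq-(1-\delta)S^2>0$.
So there is no such curve.

It follows that $\mathcal R$ is spanned by a class of square zero.
Since $K_T^2=0$ and $K_T\cdot F=-2$, it is spanned by $-K_T$.
By (\ref{eq:floor}), the class of $\Delta_0+M$ lies in $\mathcal R$.
As $\mathcal R$ is extremal, it contains the class of every component of $\Delta_0$ and of $\lfloor D\rfloor$.

Let $C$ be any other component of $D$.
Then $0<d_C<1$ and $d_C=1-t_C$.
By (\ref{eq:frac}), we get $d_C=1-1/m_C$ with $m_C\geq2$.
If $p$ is a prime factor of $m_C$, then $1/p\leq1/2\leq d_C$.
So $\frac1pC$ is admissible, and the class of $C$ lies in $\mathcal R$ by Step 3.
\end{proof}

Step 4 contradicts the ampleness of $D$.
This proves Theorem \ref{thm:minimal} for $\kappa(X)=2$.

\section{Proof of Theorem \ref{thm:minimal} for $\kappa(X)=3$}

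We keep the setup of Section \ref{subsec:setup}.
Now $c_1^2c_2(X)=0$ by assumption, and we can use the following result of Hao and Schreieder.

\begin{theorem}[\cite{HS2}]\label{thm:HS2}
Let $X$ be a minimal model of dimension $n$ and Kodaira dimension $n-1$ with $c_1^{n-2}c_2(X)=0$.
Then $X$ is birational to a quotient $W=(E\times Y)/G$ with canonical singularities.
Here $E$ is an elliptic curve, $Y$ is a normal projective variety with $K_Y$ ample, and the finite group $G$ acts diagonally, faithfully on both factors, and freely in codimension two.
\end{theorem}

In our situation, $Y$ is a threefold with canonical singularities and $T=Y/G$.
The map $X\dashrightarrow W$ is crepant, because both canonical classes are nef.
The cover $E\times Y\to W$ need not induce an \'etale cover of $X$, since $X$ may contain divisors over the fixed loci.
We exclude these by means of the relation $c_1c_3=0$.

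\begin{lemma}\label{lem:finite}
The group $G$ acts freely on $E\times Y$ outside a finite set.
\end{lemma}

\begin{proof}
Take a general member of $|mH|$ for a sufficiently divisible $m$, and let $S\subset X$ and $Y_0\subset Y$ be its preimages.
Then $S\in|mK_X|$ is a smooth threefold, and
$$
e(S)=c_3\cdot S-c_2\cdot S^2+c_1\cdot S^3-S^4=0,
$$
because $c_1c_3=c_1^2c_2=c_1^4=0$.
The surface $Y_0$ has Du Val singularities; let $\widetilde Y_0$ be its minimal resolution.
The group $G$ acts freely in codimension one on $E\times\widetilde Y_0$, and the quotient is crepant birational to $S$.
By Batyrev's theorem \cite[Theorem 7.5]{Ba}, $e(S)$ equals the orbifold Euler number of this action.
That is,
\begin{equation}\label{eq:orb}
0=\sum_{\gamma\delta=\delta\gamma}e\bigl(E^{\langle\gamma,\delta\rangle}\bigr)\,e\bigl(\widetilde Y_0^{\langle\gamma,\delta\rangle}\bigr),
\end{equation}
where the sum runs over all commuting pairs in $G$.

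The pair $(1,1)$ contributes zero.
Consider another pair, with a common fixed point on $E$.
Its fixed locus in $E$ is finite.
Its fixed locus in $Y$ has dimension at most one, and so it meets $Y_0$ in a finite set.
Hence its fixed locus in $\widetilde Y_0$ is a disjoint union of points and smooth rational curves.
Thus all terms in (\ref{eq:orb}) are non-negative, and so all of them vanish.

Suppose that some $\gamma\neq1$ fixes a curve in $E\times Y$ pointwise.
Then $Y^\gamma$ contains a curve, which meets the ample divisor $Y_0$.
The fibre of $\widetilde Y_0\to Y_0$ over a point of intersection is a point or a tree of rational curves, so it contains a fixed point of $\gamma$.
The term of $(\gamma,1)$ in (\ref{eq:orb}) is then positive, a contradiction.
\end{proof}

By Lemma \ref{lem:finite}, the cover $E\times Y\to W$ is \'etale over the complement of a finite subset $\Sigma\subset T$.
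We pull it back to a common resolution of $X$ and $W$.
Proper birational morphisms between smooth varieties preserve fundamental groups, so we get a finite \'etale cover of $X\setminus g^{-1}(\Sigma)$.
By Lemma \ref{lem:star}, $g^{-1}(\Sigma)$ has codimension at least two.
Hence the cover extends to a finite \'etale cover $X'\to X$, and $X'$ is birational to $E\times Y$.
The one-form on $E$ is nonzero on the general fibre of the Iitaka fibration of $X'$.
This contradicts $(\ast)$ and completes the proof of Theorem \ref{thm:minimal}.

\section{1-forms on spin Mori fibre spaces}

\begin{theorem}\label{thm:MFS}
Let $X$ be a smooth projective spin fourfold which satisfies (H), and let $f:X\to Y$ be a Mori fibre space.
Then $f$ is as in one of the cases (ii)--(iv) of Theorem \ref{thm:classification}, $\omega$ has no zeros, and $p_1^2(X)=0$.
\end{theorem}

Write $-K_X=2H$, so that $H$ is $f$-ample.
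We have $f_\ast\OO_X(-H)=0$, and the higher direct images of $-H=K_X+H$ vanish by the relative Kodaira vanishing theorem.
So $\hat A(X)=\chi(X,-H)=0$, and $p_1^2(X)=0$ by Lemma \ref{lem:chern}.

The form $\omega$ is pulled back from $Y$, so $\dim Y>0$.
Since $\rho(X/Y)=1$, a prime divisor on $X$ which does not dominate $Y$ maps onto a divisor of $Y$.
If $\dim Y\geq2$, it follows that the fibres have dimension at most two, and so Theorem \ref{thm:AW} applies.
In all cases $Y$ is smooth, and $\omega$ has no zeros on $Y$ by Lemma \ref{lem:descent} and Theorem \ref{thm:known}(1).

\subsection{Scrolls over threefolds}
Let $\dim Y=3$.
The number $r$ of two-dimensional fibres is finite, and $e(X)=2e(Y)+r$.
Since $e(X)=e(Y)=0$, we get $r=0$.
So $f$ is a $\CP^1$-bundle and $\omega$ has no zeros on $X$.

\subsection{Quadric bundles over surfaces}
Let $\dim Y=2$.
Suppose that a fibre of $f$ contains a plane $\Pi$, with hyperplane class $h$.
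As $X$ is a divisor of relative degree two in a $\CP^3$-bundle, the normal bundle of $\Pi$ in $X$ has total Chern class $(1+h)/(1+2h)$.
Hence $[\Pi]^2=2$.
On the other hand, $\omega|_\Pi=0$ implies $\omega\wedge[\Pi]=0$.
By (C), we have $[\Pi]=\omega\wedge\gamma$ for some class $\gamma$, and so $[\Pi]^2=0$.
This contradiction shows that all fibres are quadrics of rank at least three.

Locally over $Y$, the equation of $X$ is therefore $x_1^2+x_2^2+x_3^2=\delta x_0^2$.
Since $X$ is smooth, the discriminant curve $\Delta=\{\delta=0\}$ is smooth.
The zeros of $\omega$ on $X$ are the vertices of the fibres over the zeros of $\omega|_\Delta$.
There are no isolated zeros by Theorem \ref{thm:known}(2).
So it remains to show that $\omega$ does not vanish identically on a component $C$ of $\Delta$.

Suppose that it does.
Then $C$ is a compact leaf of $\omega$, and the nearby leaves are compact as well.
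They are fibres of a morphism $Y\to B$ with connected fibres onto a curve.
The form $\omega$ is pulled back from $B$ and has no zeros on $Y$, so $B$ is elliptic.
The vertices over $C$ form a connected component $Z$ of the critical locus of $X\to B$.
By the local equation, this map is a non-degenerate quadratic form in the directions normal to $Z$.
Its vanishing cycles with coefficients in $\F_2$ are thus a shift of the constant sheaf on $Z$, and so they have nonzero cohomology.
This contradicts Lemma \ref{lem:homology-bundle}.
Hence $\omega$ has no zeros on $\Delta$ or on $X$, and all components of $\Delta$ are elliptic.

\subsection{Del Pezzo fibrations over curves}
Let $\dim Y=1$.
Then $Y$ is elliptic, and all fibres of $f$ are integral by Lemma \ref{lem:homology-bundle}.
Suppose that $f$ is not smooth, and let $Z\subset X_b$ be a connected component of $Z(\omega)$.
Its dimension $d$ is one or two.
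Let $S\subset Z$ be an integral subvariety of dimension $d$.
By Theorem \ref{thm:known}(2),
\begin{equation}\label{eq:top}
H^d(S,\OO_S(-2H))=0.
\end{equation}
If $d=1$, this is impossible, because $\chi(\OO_S(-2H))\leq1-2H\cdot S<0$.
So $S$ is a surface.

Let $\widetilde S$ be the minimal resolution of the normalization of $S$.
By (\ref{eq:top}) and duality, $H^0(\widetilde S,K_{\widetilde S}+2H)=0$.
By Kawamata's non-vanishing theorem for surfaces \cite[Theorem 3.1]{Ka00}, $K_{\widetilde S}+2H$ is not nef.
The divisor $H$ has positive degree on all $(-1)$-curves of $\widetilde S$ and on the fibres of any ruling.
The cone theorem thus gives $(\widetilde S,H)\cong(\CP^2,\OO(1))$.

By Lemma \ref{lem:homology-bundle}, $[S]$ is the specialization of a class $\gamma\in H_4(X_t,\Z)$ on a smooth fibre, and $H^2\cdot\gamma=1$.
The fibre $X_t$ is a smooth del Pezzo threefold of degree $H^3\leq8$, and we use the classification of these \cite[Section 3.3]{IP}.
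If $H^3\leq5$, then $H_4(X_t,\Z)$ is generated by $H$.
If $X_t$ is $(\CP^1)^3$, the flag threefold or $\CP^3$, then $H^2\cdot\gamma$ is divisible by $2$, $3$ or $4$, respectively.
The only other case is the blow-up of $\CP^3$ in a point.
It does not occur, because the exceptional planes would sweep out a divisor, contrary to $\rho(X/Y)=1$.
We conclude that $H^3=1$ on $X_t$ and that $\gamma=H$.

By semicontinuity, $h^0(X_b,H)\geq h^0(X_t,H)=3$.
No nonzero section of $H$ on $X_b$ vanishes along $S$.
Indeed, its divisor has degree one, but it would contain $S$ with multiplicity at least two, as $X_b$ is singular along $S$.
Hence $H^0(X_b,H)\to H^0(\CP^2,\OO(1))$ is bijective, which shows that $\widetilde S\to S$ is an isomorphism.

The normal bundle $N$ of $S\cong\CP^2$ in $X$ has $c_1(N)=-H$ by adjunction.
Also $c_2(N)=[S]^2=0$, because $S$ is homologous to a cycle in $X_t$.
Therefore
$$
c_2(X)\cdot S=3-3+0=0.
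$$
But $c_1c_2(X_t)=24$ gives $c_2(X)\cdot S=c_2(X_t)\cdot H=12$.
This contradiction shows that $f$ is smooth and completes the proof of Theorem \ref{thm:MFS}.

\section{Summary of the argument}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
If $X$ is minimal, put $X^{\min}=X$.
Otherwise let $X^{\min}$ be as in Proposition \ref{prop:MMP}.
If $X^{\min}$ is a Mori fibre space, then (1)--(4) hold by Theorem \ref{thm:MFS} and Proposition \ref{prop:MMP}.
So we may assume that $X^{\min}$ is minimal.
By Lemma \ref{lem:chern},
$$
p_1^2(X)=p_1^2(X^{\min})\leq-\tfrac73c_1^2c_2(X^{\min})\leq0.
$$
If (3) holds, then $c_1^2c_2(X^{\min})=0$.
In this case, and also if $\kappa(X)\leq2$, Theorem \ref{thm:minimal} and Corollary \ref{cor:minimal} give (4) and (1).
Clearly (1) implies (2).
If (2) holds, then \cite[Theorem 2.1]{PS}, applied to $X$ as in Lemma \ref{lem:star}, shows that the Albanese map of $X^{\min}$ does not factor through its Iitaka fibration.
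So (4) follows from Proposition \ref{prop:split}.
Finally, (4) implies (3), because all Chern numbers of $A\times Y$ vanish.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:kappa2}]
We have (A) $\Rightarrow$ (B) by \cite{Ti}.
We also have (B) $\Rightarrow$ (H), because $X'_u$ is homotopy equivalent to a compact manifold when $u$ is the class of a fibration.
By Thom's theorem \cite{Th}, a closed oriented $8$-manifold is a boundary if and only if $p_1^2=p_2=0$.
Under (H), this is equivalent to $p_1^2=0$ by Lemma \ref{lem:chern}.
Both theorems now follow from Theorem \ref{thm:classification}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homeo}]
By Theorem \ref{thm:classification}, a spin or minimal fourfold satisfies (A) if and only if it satisfies (H) and $p_1^2=0$.
Condition (H) and the spin condition are homotopy invariant.
Rational Pontryagin classes are invariant under homeomorphisms by Novikov's theorem \cite{No}.
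\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CK}]
One implication is obvious.
For the other, we may assume that $X$ is homeomorphic to $N\times S^1$.
Then $X$ satisfies (H).
It is also homeomorphic to one of its double covers, so $p_1^2(X)=\pm2p_1^2(X)$ by Novikov's theorem.
Hence $p_1^2(X)=0$, and $c_1^2c_2(X)=0$ by Lemma \ref{lem:chern}.
We conclude by Theorem \ref{thm:minimal}.
\end{proof}

\end{document}
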